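\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On orders of contact without pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The D'Angelo type measures how closely holomorphic curves can touch a real hypersurface in $\CC^n$. For pseudoconvex hypersurfaces D'Angelo found an exact algebraic formula for the type and a sharp bound on its values at nearby points. We treat both problems for arbitrary smooth hypersurfaces. First, we show that a finite type $\Delta$ is the largest \L ojasiewicz exponent of a holomorphic ideal which dominates the defining function. Thus $\Delta$ is rational and is attained by a curve of multiplicity at most $\Delta^{n-2}$. Second, we lower D'Angelo's general bound $2\Delta^{n-1}$ for the type at nearby points to $\Delta(\Delta-1)^{n-2}$. This is attained in $\CC^3$ for every integer $\Delta\ge 4$ and is asymptotically sharp in every dimension. We also bound Catlin's $q$-type by D'Angelo's $q$-type with the optimal constant, and show that no reverse bound holds in general.
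\end{abstract}

\maketitle

\section{Introduction}

Suppose $M$ is a smooth real hypersurface in $\CC^n$, $n\ge 2$, with defining function $r$, and let $p$ be a point of $M$. A holomorphic curve through $p$ stays close to $M$ when $r$ vanishes to high order along it. The \textit{type} of $M$ at $p$, introduced by D'Angelo in~\cite{DA82}, is
\[
\Delta(M,p)=\sup_\gamma \frac{\ord (r\circ\gamma)}{\ord(\gamma-p)},
\]
where $\gamma:(\CC,0)\to(\CC^n,p)$ ranges over nonconstant holomorphic germs, singular ones included. Catlin proved that finite type characterizes subellipticity of the $\bar\partial$-Neumann problem for $(0,1)$-forms on pseudoconvex domains; see~\cite{C87} and the survey~\cite{DK99}.

The analogue of the type for an ideal $\fa$ of holomorphic germs is its \textit{\L ojasiewicz exponent} $T(\fa)$, which is computed by the finitely many Rees valuations of $\fa$~\cite{LJT08}. To pass from $r$ to ideals, D'Angelo writes a high-order Taylor polynomial of $r$ as $2\re h+\|f\|^2-\|g\|^2$ with $h,f,g$ holomorphic, and attaches the ideal $I(U)=(h,f-Ug)$ to each unitary matrix $U$. At a point of finite type he obtains
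\begin{equation}\label{eq:unitary}
\sup_U T(I(U))\le \Delta(M,p)\le 2\sup_U T(I(U)).
\end{equation}
The type is not upper semicontinuous, but the main theorem of~\cite{DA82} shows that it is locally bounded. If $\Delta=\Delta(M,p_0)$ is finite, then
\begin{equation}\label{eq:DAngelo}
\Delta(M,p)\le 2\Delta^{n-1}\quad\mbox{for all } p\in M \mbox{ near } p_0.
\end{equation}
For pseudoconvex $M$ both results have a definitive form: the second inequality in~\eqref{eq:unitary} is an equality, and the bound in~\eqref{eq:DAngelo} improves to $2(\Delta/2)^{n-1}$, which is sharp~\cite{DA82,DA93}. For general hypersurfaces, \eqref{eq:unitary} and~\eqref{eq:DAngelo} are, as far as we know, still the best available statements.

We sharpen them by letting the decomposition of $r$ depend on the curve. Lemma~\ref{lem:adapted} says that if a polynomial is expanded as $\sum c_{kl}e_k\overline{e_l}$ in a holomorphic basis adapted to the valuation of a curve, then its terms do not cancel along that curve. As $e_k\overline{e_l}$ and $e_ke_l$ have the same modulus, the products $e_ke_l$ generate a holomorphic ideal which records the order of contact with no loss.

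Our first application is an exact replacement for~\eqref{eq:unitary}. By Theorem~\ref{thm:formula}, a finite type $\Delta$ is the maximum of $T(\fa)$ over the ideals $\fa=(g_1,\ldots,g_s)$ with $|r|\le C\sum|g_i|$. It is therefore rational, and some curve of multiplicity at most $\Delta^{n-2}$ attains it. Attainment has been asserted before on the grounds that only a finite jet of $r$ matters~\cite[Section~2]{DA17}. Truncating $r$ does not by itself bound the multiplicities of the competing curves, however, and we have found no proof in the literature for general $M$.

The second and main application is to local boundedness. Theorem~\ref{thm:nearby} replaces~\eqref{eq:DAngelo} by
\[
\Delta(M,p)\le \lfloor\Delta\rfloor(\Delta-1)^{n-2}.
\]
In the other direction, for each integer $\Delta\ge 2n-2$ we construct a point of type $\Delta$ which is a limit of points of type at least $\Delta(\Delta-1)\cdots(\Delta-n+2)$. So the best bound in $\CC^3$ is exactly $\Delta(\Delta-1)$ for integers $\Delta\ge4$. In every dimension the best constant in~\eqref{eq:DAngelo} is $1$, and for $n\ge 3$ the pseudoconvex bound fails in general. We do not determine the lower order terms of the best bound when $n\ge 4$.

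Contact with $q$-dimensional varieties is measured by D'Angelo's $q$-type $\Delta_q$ and by Catlin's $q$-type $D_q$; see~\cite{N25} for a survey. Fassina showed that they can differ~\cite{F18}. Brinzanescu and Nicoara give the bound $D_q\le 2\Delta_q^{n-q}$ under a positivity hypothesis implied by pseudoconvexity~\cite{BN17}. We prove in Theorem~\ref{thm:qtype} that $D_q\le \Delta_q^{n-q}$ for every smooth hypersurface, and here too the constant is optimal. By contrast, there is a quartic hypersurface in $\CC^4$ with $D_2=4$ and $\Delta_2=\infty$.

Section~\ref{sec:ideals} collects what we need about Rees valuations and constructs dominating ideals. The formula for the type is proved in Section~\ref{sec:formula}. Section~\ref{sec:nearby} contains the bound at nearby points, the comparison of $q$-types, and the examples showing sharpness. Some extensions are noted in Section~\ref{sec:remarks}.

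\section{Orders of contact and holomorphic ideals}\label{sec:ideals}

We work at the origin. Write $\OO$ for the ring of holomorphic germs at $0\in\CC^n$ and $\fm$ for its maximal ideal. A \textit{curve} is a nonconstant holomorphic germ $\gamma:(\CC,0)\to(\CC^n,0)$. For a smooth germ $f$ put $\nu_\gamma(f)=\ord(f\circ\gamma)$, and for an ideal $\fa\subset\OO$ let $\nu_\gamma(\fa)$ be the least value of $\nu_\gamma$ on $\fa$. The \textit{multiplicity} of $\gamma$ is $\nu_\gamma(\fm)$. We set
\[
v_\gamma=\frac{\nu_\gamma}{\nu_\gamma(\fm)},\qquad \Delta(r)=\sup_\gamma v_\gamma(r),\qquad T(\fa)=\sup_\gamma v_\gamma(\fa).
\]
Throughout, $r$ is a smooth real-valued germ with $r(0)=0$, and $r_N$ is its Taylor polynomial of order $N-1$. Since $r-r_N=O(|z|^N)$,
\begin{equation}\label{eq:truncate}
\min\{v_\gamma(r),N\}=\min\{v_\gamma(r_N),N\}.
\end{equation}

For $f_1,\ldots,f_n\in\fm$ let $\mu(f_1,\ldots,f_n)=\dim_\CC\OO/(f_1,\ldots,f_n)$. If this number $\mu$ is finite, then $\fm^\mu\subset(f_1,\ldots,f_n)$, so that
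\begin{equation}\label{eq:colength}
\min_i v_\gamma(f_i)\le \mu(f_1,\ldots,f_n)\quad\mbox{for every curve }\gamma.
\end{equation}
By Rouch\'e's theorem, $\mu$ is upper semicontinuous under uniform convergence on a neighborhood of $0$. We also use the following standard properties of the Hilbert--Samuel multiplicity $e(\fa;A)$ in a Cohen--Macaulay analytic local ring $A$ of dimension $d$ (see~\cite[Chapters~8 and~11]{HS06}). We have $e(\fa^k;A)=k^de(\fa;A)$. If $\fb$ lies in the integral closure $\overline{\fa}$, then $e(\fa;A)\le e(\fb;A)$. Finally, $e(\fa;A)$ is the colength of $d$ generic linear combinations of generators of $\fa$. Linear combinations always have constant coefficients, and \textit{generic} means outside a closed set of measure zero.

Suppose $Y$ is a connected complex manifold, $E\subset Y$ is a connected smooth complex hypersurface, and $\pi:Y\to\CC^n$ is a nonconstant holomorphic map with $\pi(E)=0$. Take local coordinates $(t,u)$ on $Y$ with $E=\{t=0\}$. If $f$ is a complex-valued real-analytic germ at $0$, we may expand
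\[
f\circ\pi=\sum_{a,b} f_{ab}(u)\,t^a\bar t^{\,b}
\]
with $f_{ab}$ real-analytic. Let $\nu(f)$ be the least $a+b$ with $f_{ab}\not\equiv0$, or $\infty$ if there is none. Since $E$ is connected, $\nu(f)$ does not depend on the chart. We call $\nu$ a \textit{divisorial order}. Each $\nu_\gamma$ is one, with $Y$ a disc and $E$ its center. Outside a proper real-analytic subset of $E$, the order of $f\circ\pi$ at a point $y\in E$ equals $\nu(f)$. At such a point, $f\circ\pi$ has order $\nu(f)$ along every smooth curve through $y$ transverse to $E$.

The next two statements are essentially known. Compare~\cite[Proposition~3.1]{C87} for the first, and the work of Lejeune-Jalabert and Teissier~\cite{LJT08}, P\l oski~\cite{P88}, and Heier and Lazarsfeld~\cite{H06} for the second. We include proofs of the versions we need.

\begin{lemma}\label{lem:sections}
Let $V\subset(\CC^n,0)$ be an analytic germ of pure dimension $q\ge1$, and suppose $g_1,\ldots,g_s\in\fm$ have no common zero on $V$ other than $0$. The Rees valuations of $(g_1,\ldots,g_s)\OO_V$ extend to divisorial orders $\nu_1,\ldots,\nu_m$ with the following property. Let $\mathcal F$ be a finite set of real-analytic germs. For generic linear combinations $a_1,\ldots,a_{q-1}$ of the $g_j$, the set $V\cap\{a_1=\cdots=a_{q-1}=0\}$ has dimension one, each of its branches has a parametrization $\gamma$ with $\nu_\gamma|_{\mathcal F}=\nu_i|_{\mathcal F}$ for some $i$, and every $i$ occurs.
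\end{lemma}
\begin{proof}
Let $\pi:Y\to V$ be the normalized blow-up of $(g_1,\ldots,g_s)$. The set $E=\pi^{-1}(0)$ is compact of pure dimension $q-1$, and the map $\varphi=[g_1:\cdots:g_s]:Y\to\PP^{s-1}$ is holomorphic and finite on $E$. Let $E_1,\ldots,E_m$ be the irreducible components of $E$. As $Y$ is normal, the points of $E_i$ at which both $Y$ and $E$ are smooth form a connected dense open subset $E_i^\circ$. It defines $\nu_i$.

Let $B\subset E$ consist of the points lying in no $E_i^\circ$, together with the points of each $E_i^\circ$ at which some $f\circ\pi$ with $f\in\mathcal F$ has order greater than $\nu_i(f)$. Then $B$ is compact and is a countable union of manifolds of real dimension less than $2q-2$. So a generic linear subspace $L\subset\PP^{s-1}$ of codimension $q-1$ misses $\varphi(B)$, and by Sard's theorem it is transverse to each $\varphi|_{E_i^\circ}$. It meets each $\varphi(E_i)$ because $\dim\varphi(E_i)=q-1$. Hence, near $E$, the set $\varphi^{-1}(L)$ is a finite union of smooth curves crossing $E$ transversely outside $B$, and at least one of them crosses each $E_i$. Their images under the proper map $\pi$ are the branches in question.
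\end{proof}

\begin{proposition}\label{prop:Loj}
Let $\fa=(g_1,\ldots,g_s)\subset\OO$ be $\fm$-primary and put $T=T(\fa)$.
\begin{enumerate}
\item The zero set of $n-1$ generic linear combinations of the $g_j$ has dimension one and has a branch $\gamma$ with $v_\gamma(\fa)=T$.
\item For every nonzero $h\in\fm$ there are linear combinations $b_1,\ldots,b_{n-1}$ of the $g_j$ with $\mu(h,b_1,\ldots,b_{n-1})\le\ord(h)\,T^{n-1}$.
\item Some curve $\gamma$ satisfies $v_\gamma(\fa)=T$ and $\nu_\gamma(\fa)\le\ord(\fa)\,T^{n-1}\le T^n$.
\end{enumerate}
Consequently, for fixed $n$, only finitely many of the numbers $T(\fa)$ lie below any given bound, and all of them are rational.
\end{proposition}
\begin{proof}
Write $\alpha/\beta$ for the maximum of $\nu_i(\fa)/\nu_i(\fm)$ over the Rees valuations of $\fa$. These valuations test membership in the integral closures of all powers of $\fa$~\cite[Chapter~10]{HS06}, so $\fm^\alpha\subset\overline{\fa^\beta}$. Hence $v_\gamma(\fa)\le\alpha/\beta$ for every curve. Apply Lemma~\ref{lem:sections} with $V=\CC^n$ and with $\mathcal F$ consisting of the $g_j$ and the coordinates. It gives a branch on which equality holds, which proves $T=\alpha/\beta$ and (1).

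For (2) put $A=\OO/(h)$. Then
\[
\beta^{n-1}e(\fa;A)=e(\fa^\beta;A)\le e(\fm^\alpha;A)=\alpha^{n-1}\ord(h),
\]
and $e(\fa;A)=\mu(h,b_1,\ldots,b_{n-1})$ for generic $b_j$.

For (3) take generic linear combinations $a_1,\ldots,a_n$, and let $\gamma$ be the normalization of the branch of $\{a_1=\cdots=a_{n-1}=0\}$ given by (1). The number $e(\fa;\OO)=\mu(a_1,\ldots,a_n)$ is a sum, with positive integer coefficients, of the orders of $a_n$ along all the branches. Thus $\nu_\gamma(\fa)\le e(\fa;\OO)$. Applying (2) to an element $h\in\fa$ of least order gives $e(\fa;\OO)\le\ord(\fa)T^{n-1}$, and clearly $\ord(\fa)\le T$. The last assertion follows because $T\ge1$ is a fraction with numerator at most $T^n$.
\end{proof}

We turn to functions which are not holomorphic. Let $\nu$ be a divisorial order and $P\subset\OO$ a finite-dimensional vector space. A basis $e_1,\ldots,e_s$ of $P$ is \textit{adapted} to $\nu$ if $\nu(e_1)\le\cdots\le\nu(e_s)$ and
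\[
\nu\Big(\sum c_ke_k\Big)=\min\{\nu(e_k)\mid c_k\neq0\}
\]
for all constants $c_k$. Such a basis is obtained by successively extending bases of the subspaces $\{f\in P\mid\nu(f)\ge a\}$, beginning with $a=\infty$. If $P$ has a Hermitian inner product, the basis can be chosen orthonormal.

\begin{lemma}\label{lem:adapted}
If $e_1,\ldots,e_s$ is adapted to $\nu$, then for all constants $c_{kl}$
\[
\nu\Big(\sum_{k,l}c_{kl}\,e_k\overline{e_l}\Big)=\min\{\nu(e_k)+\nu(e_l)\mid c_{kl}\ne0\}.
\]
\end{lemma}
\begin{proof}
Put $w_k=\nu(e_k)$. If $w_k=\infty$ then $e_k\circ\pi$ vanishes near $E$, and we discard $e_k$. Otherwise $e_k\circ\pi=\phi_k(u)t^{w_k}+O(t^{w_k+1})$, with $\phi_k$ holomorphic on a polydisc. For each $a$, the $\phi_k$ with $w_k=a$ are linearly independent. Indeed, a relation among them would give a nontrivial combination of the corresponding $e_k$ of order greater than $a$.

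Let $w$ be the minimum on the right, which we may assume finite. The pullback of $\sum c_{kl}e_k\overline{e_l}$ has no term of degree less than $w$ in $(t,\bar t)$. When $a+b=w$, the coefficient of $t^a\bar t^{\,b}$ is
\[
\sum_{w_k=a,\ w_l=b}c_{kl}\,\phi_k(u)\overline{\phi_l(u)}.
\]
If this vanishes identically then, by polarization, so does $\sum c_{kl}\phi_k(u)\overline{\phi_l(u')}$ for independent $u$ and $u'$. Linear independence then forces every $c_{kl}$ in the sum to be zero. By the definition of $w$, this fails for some $(a,b)$.
\end{proof}

We say that an $\fm$-primary ideal $\fa=(g_1,\ldots,g_s)$ \textit{dominates} $r$ if $|r|\le C\sum|g_j|$ near $0$ for some constant $C$. In that case $\ord(\fa)\le\ord(r)$, and $v_\gamma(\fa)\le v_\gamma(r)$ for every curve $\gamma$.

\begin{proposition}\label{prop:dominate}
For every divisorial order $\nu$ and every integer $N\ge2$, there is an ideal $\fa\supset\fm^N$ which dominates $r$ and satisfies
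\[
\nu(\fa)=\min\{\nu(r_N),\,N\nu(\fm)\}.
\]
\end{proposition}
\begin{proof}
Choose a basis $e_1,\ldots,e_s$, adapted to $\nu$, of the holomorphic polynomials of degree less than $N$. Write $r_N=\sum c_{kl}e_k\overline{e_l}$ and put
\[
\fa=(e_ke_l\mid c_{kl}\ne0)+\fm^N.
\]
Lemma~\ref{lem:adapted} gives the value of $\nu(\fa)$. This value is positive because $r(0)=0$, so $\fa$ is a proper ideal. Finally $|r|\le\sum|c_{kl}||e_ke_l|+C|z|^N$, so $\fa$ dominates $r$.
\end{proof}

\section{The type is the \L ojasiewicz exponent of a dominating ideal}\label{sec:formula}

Neither end of~\eqref{eq:unitary} computes the type in general, as one sees already in $\CC^2$.

\begin{example}
Let $r=\re w+\re(\bar z z^{D-1})$ with $D\ge3$. Then $\Delta(r)=D$; this is the case $d=1$ of the computation in Example~\ref{ex:sharp}. We have $r=\re w+|f|^2-|g|^2$ with $f=(z+z^{D-1})/2$ and $g=(z-z^{D-1})/2$. The ideal $I(U)$ is $(w,z^{D-1})$ if $U=1$ and $(w,z)$ otherwise. So~\eqref{eq:unitary} only gives $D-1\le\Delta(r)\le 2D-2$. The dominating ideal $(w,z^D)$ has exponent exactly $D$.
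\end{example}

\begin{theorem}\label{thm:formula}
Suppose $\Delta=\Delta(r)$ is finite. Then
\[
\Delta=\max\{T(\fa)\mid \fa\mbox{ dominates }r\}.
\]
Moreover $\Delta=v_\gamma(r)$ for a polynomial curve $\gamma$ of multiplicity at most $\ord(r)\Delta^{n-2}$ and degree at most $\ord(r)\Delta^{n-1}$. In particular, a finite type $\Delta$ of a smooth real hypersurface in $\CC^n$ is a rational number with denominator at most $\Delta^{n-2}$.
\end{theorem}
\begin{proof}
Every dominating ideal has $T(\fa)\le\Delta$. Fix an integer $N>\Delta$. Given a curve $\gamma$, Proposition~\ref{prop:dominate} and~\eqref{eq:truncate} provide a dominating ideal with $v_\gamma(\fa)=v_\gamma(r)$, so that $T(\fa)\ge v_\gamma(r)$. Hence $\Delta$ is the supremum of the numbers $T(\fa)$. By Proposition~\ref{prop:Loj} there are only finitely many of them, so $\Delta=T(\fa)$ for some dominating ideal $\fa$.

Let $\gamma$ be the curve given by Proposition~\ref{prop:Loj}(3) for this ideal. Then $\Delta=v_\gamma(\fa)\le v_\gamma(r)\le\Delta$, and therefore
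\[
\Delta\,\nu_\gamma(\fm)=\nu_\gamma(r)=\nu_\gamma(\fa)\le\ord(r)\Delta^{n-1}.
\]
Deleting the terms of $\gamma$ of degree greater than $\nu_\gamma(r)$ changes neither $\nu_\gamma(r)$ nor $\nu_\gamma(\fm)$. For a defining function of a hypersurface we have $\ord(r)=1$.
\end{proof}

The exponent $n-2$ cannot be lowered. This is shown by a chain of binomials, of a kind familiar from the study of \L ojasiewicz exponents.

\begin{example}
Let $d=n-1$ and let $a\ge3$ be odd. Put $f_k=z_{k+1}^a-z_k^{a+1}$ for $k<d$ and $f_d=z_d^{a+1}$, and take $r=\re z_n+\sum|f_k|^2$. Harmonic and mixed terms cannot cancel, so $v_\gamma(r)=\min\{v_\gamma(z_n),2v_\gamma(f_1),\ldots,2v_\gamma(f_d)\}$. Set $\theta=(a+1)/a$ and $L=(a+1)\theta^{d-1}$. The curve with $z_n=0$ and $z_k=t^{(a+1)^{k-1}a^{d-k}}$ for $k\le d$ has $v_\gamma(r)=2L$. If some curve had $v_\gamma(r)>2L$, then $v_\gamma(z_n)>1$, and descending induction would give $v_\gamma(z_k)>\theta^{k-1}$ for all $k\le d$. This contradicts $v_\gamma(\fm)=1$. Thus $\Delta=2L$. Its denominator is $a^{n-2}$, which is asymptotic to $(\Delta/2)^{n-2}$ as $a\to\infty$.
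\end{example}

For $1\le q\le n-1$, the \textit{D'Angelo $q$-type} of $M=\{r=0\}$ is $\Delta_q(M,0)=\inf_S\Delta(r|_S)$, where $S$ ranges over the linear subspaces of $\CC^n$ of dimension $n-q+1$.

\begin{corollary}\label{cor:qattained}
If $\Delta_q(M,0)$ is finite, then it is rational and equals $\Delta(r|_S)$ for some $S$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:formula} and Proposition~\ref{prop:Loj}, the numbers $\Delta(r|_S)$ below any given bound form a finite set of rationals.
\end{proof}

\section{The type at nearby points}\label{sec:nearby}

D'Angelo proves~\eqref{eq:DAngelo} by combining compactness of the unitary group with semicontinuity of colength. We keep this strategy, but take limits of adapted orthonormal bases. We then estimate separately the two factors of one well-chosen term $e_k\overline{e_l}$.

\begin{theorem}\label{thm:nearby}
Let $M\subset\CC^n$ be a smooth real hypersurface, $n\ge2$, and suppose $\Delta=\Delta(M,p_0)$ is finite. Then
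\[
\Delta(M,p)\le\lfloor\Delta\rfloor(\Delta-1)^{n-2}
\]
for all $p$ in a neighborhood of $p_0$ in $M$.
\end{theorem}
\begin{proof}
Take $p_0=0$, put $K=\lfloor\Delta\rfloor(\Delta-1)^{n-2}$, and fix an integer $N>\max\{K,\Delta\}$. Suppose that there are points $p_j\to0$ of $M$ with $\Delta(M,p_j)>K$. Let $r^{(j)}$ be the Taylor polynomial of order $N-1$ of $z\mapsto r(p_j+z)$, so that $r^{(j)}\to r_N$. By~\eqref{eq:truncate} there are curves $\gamma_j$ such that $v_j=v_{\gamma_j}$ satisfies $v_j(r^{(j)})>K$.

Let $P$ be the space of holomorphic polynomials of degree less than $N$ without constant term, with a fixed Hermitian inner product. Choose an orthonormal basis $e^{(j)}_1,\ldots,e^{(j)}_s$ of $P$ adapted to $\nu_{\gamma_j}$, and write
\[
r^{(j)}=2\re h^{(j)}+\sum_{k,l}c^{(j)}_{kl}\,e^{(j)}_k\overline{e^{(j)}_l},
\]
with $h^{(j)}\in P$ and $(c^{(j)}_{kl})$ Hermitian. After passing to a subsequence, the set
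\[
\Sigma=\{(k,l)\mid k\le l,\ c^{(j)}_{kl}\ne0\}
\]
is independent of $j$, and the bases converge to an orthonormal basis $e_1,\ldots,e_s$. Lemma~\ref{lem:adapted}, applied to the adapted basis $1,e^{(j)}_1,\ldots,e^{(j)}_s$ of $\CC\oplus P$, gives
\begin{equation}\label{eq:large}
v_j(h^{(j)})>K\qquad\mbox{and}\qquad v_j(e^{(j)}_k)+v_j(e^{(j)}_l)>K\quad\mbox{for all }(k,l)\in\Sigma.
\end{equation}

In the limit we have $r_N=2\re h+\sum c_{kl}e_k\overline{e_l}$, where $h=\lim h^{(j)}$ and $c_{kl}=\lim c^{(j)}_{kl}$. Since $dr(0)\ne0$, the germ $X=\{h=0\}$ is a complex manifold of dimension $n-1$. On $X$,
\[
|r|\le C\sum_{(k,l)\in\Sigma}|e_ke_l|+C|z|^N.
\]
Every curve $\delta$ in $X$ has $v_\delta(r)\le\Delta<N$. So for each such $\delta$ there is a pair $(k,l)\in\Sigma$ with
\begin{equation}\label{eq:active}
v_\delta(e_k)+v_\delta(e_l)\le\Delta.
\end{equation}
Call a pair in $\Sigma$ \textit{active} if it satisfies~\eqref{eq:active} for at least one curve $\delta$ in $X$. From now on, let $(k,l)$ be an active pair with $l$ as small as possible. The orders $m_k$ and $m_l$ of $e_k|_X$ and $e_l|_X$ are integers, and~\eqref{eq:active} shows that
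\begin{equation}\label{eq:orders}
m_k+m_l\le\lfloor\Delta\rfloor.
\end{equation}

Consider the ideal $\fb=(e_l,e_{l+1},\ldots,e_s)\OO_X$. Let $\delta$ be any curve in $X$, and let $(k',l')\in\Sigma$ satisfy~\eqref{eq:active} for $\delta$. Then $l'\ge l$ by minimality, so
\[
v_\delta(\fb)\le v_\delta(e_{l'})\le\Delta-v_\delta(e_{k'})\le\Delta-1.
\]
Thus $T(\fb)\le\Delta-1$. In particular $\fb$ is primary to the maximal ideal of $\OO_X$.

Now let $i$ be either $k$ or $l$. Proposition~\ref{prop:Loj}(2), applied on $X$ to $\fb$ and $e_i|_X$, gives linear combinations $b_1,\ldots,b_{n-2}$ of $e_l,\ldots,e_s$ with
\[
\mu(h,e_i,b_1,\ldots,b_{n-2})\le m_i(\Delta-1)^{n-2}.
\]
Let $b^{(j)}_1,\ldots,b^{(j)}_{n-2}$ be the same linear combinations of $e^{(j)}_l,\ldots,e^{(j)}_s$. By semicontinuity of $\mu$ and~\eqref{eq:colength}, for large $j$ we have
\[
\min\big\{v_j(h^{(j)}),\,v_j(e^{(j)}_i),\,v_j(b^{(j)}_1),\ldots,v_j(b^{(j)}_{n-2})\big\}\le m_i(\Delta-1)^{n-2}\le K.
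\]
The first entry exceeds $K$ by~\eqref{eq:large}. Because the basis is adapted and $i\le l$, each of the last $n-2$ entries is at least $v_j(e^{(j)}_l)\ge v_j(e^{(j)}_i)$. Therefore $v_j(e^{(j)}_i)\le m_i(\Delta-1)^{n-2}$. Adding these inequalities for $i=k$ and $i=l$ and using~\eqref{eq:orders}, we get
\[
v_j(e^{(j)}_k)+v_j(e^{(j)}_l)\le K.
\]
This contradicts~\eqref{eq:large}.
\end{proof}

D'Angelo's examples of jumping type are sums of squared moduli, such as $\re z_3+|z_1^2-z_2z_3|^2+|z_2|^4$ (see~\cite{DA93}). We modify them by using products of two factors of very different degrees. The bidegrees are chosen to be distinct, which prevents cancellation.

\begin{example}\label{ex:sharp}
For integers $d\ge1$ and $D\ge2d$, and for $z\in\CC^d$ and $y\in\CC$, put
\begin{equation}\label{eq:G}
G(z,y)=\sum_{k=1}^{d-1}\re\Big(\bar z_k^{\,k}\big(z_k^{D-k}-yz_{k+1}\big)\Big)+\re\big(\bar z_d^{\,d}z_d^{D-d}\big).
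\end{equation}
Let $n=d+1$, and let $M\subset\CC^n$ be defined near $0$ by $r=\re w+G(z,\im w)$.

We claim that $\Delta(M,0)=D$. The $z_1$-axis has contact $D$. Suppose that a curve $\gamma=(z(t),w(t))$ of multiplicity $m$ has $\nu_\gamma(r)>Dm$. Every term of $G(z(t),\im w(t))$ is divisible by $t\bar t$, so the harmonic part of $r\circ\gamma$ is $\re w(t)$. Hence $\nu_\gamma(w)>Dm$, and $z(t)=\xi t^m+O(t^{m+1})$ with $\xi\ne0$. The part of $r\circ\gamma$ of degree $Dm$ is then
\[
\sum_{k=1}^d\re\big(\bar\xi_k^{\,k}\xi_k^{D-k}\,\bar t^{\,km}t^{(D-k)m}\big).
\]
Since $d\le D/2$, different summands involve different monomials in $t,\bar t$. The sum must vanish, so $\xi=0$. This contradiction proves the claim.

For small real $\epsilon\ne0$, the point $p_\epsilon=(0,i\epsilon)$ lies on $M$. Consider the smooth curve through it given by $w=i\epsilon$, $z_1=t$, and $z_{k+1}=z_k^{D-k}/\epsilon$ for $k<d$. Along this curve $r=\re(\bar z_d^{\,d}z_d^{D-d})$, and so
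\[
\Delta(M,p_\epsilon)\ge D(D-1)(D-2)\cdots(D-n+2).
\]
\end{example}

\begin{corollary}\label{cor:sharp}
Let $J_n(D)$ be the supremum of $\limsup_{p\to p_0}\Delta(M,p)$ over all smooth real hypersurfaces $M\subset\CC^n$ with $\Delta(M,p_0)=D$. For every integer $D\ge2n-2$,
\[
D(D-1)\cdots(D-n+2)\le J_n(D)\le D(D-1)^{n-2}.
\]
In particular $J_3(D)=D(D-1)$ for every integer $D\ge4$, and for each $n$ we have $J_n(D)/D^{n-1}\to1$ as $D\to\infty$ through the integers.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:nearby} with Example~\ref{ex:sharp}.
\end{proof}

\begin{remark}
Near a point of type $4$ in $\CC^3$, the bound~\eqref{eq:DAngelo} is $32$ and the pseudoconvex bound is $8$. The best general bound is $12$, and it is reached by
\[
\re w+\re\big(\bar z_1(z_1^3-z_2\im w)\big)+|z_2|^4=0.
\]
\end{remark}

\begin{question}
What is the exact value of $J_n(D)$ for $n\ge4$? Is the lower bound in Corollary~\ref{cor:sharp} an equality for large $D$?
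\end{question}

\subsection{Contact with higher-dimensional varieties}

Let $M=\{r=0\}$ be a smooth real hypersurface through $0$, and fix $1\le q\le n-1$. Below, $V$ denotes an analytic germ at $0$ of pure dimension $q$, and $S$ denotes a linear subspace of dimension $k=n-q+1$. When $V\cap S$ has dimension one, let $\tau(V,S)$ be the largest value of $v_\gamma(r)$ on its branches. Let $\nu_1,\ldots,\nu_m$ be the divisorial orders which Lemma~\ref{lem:sections} attaches to $V$ and the coordinate functions. By that lemma and~\eqref{eq:truncate}, for each $N$ and generic $S$ we have
\begin{equation}\label{eq:tau}
\min\{\tau(V,S),N\}=\min\Big\{\max_i\frac{\nu_i(r_N)}{\nu_i(\fm)},\,N\Big\}.
\end{equation}
Thus $\tau(V,S)$ takes the same value $\tau(V)$ for almost all $S$. The \textit{Catlin $q$-type}~\cite{C87} is $D_q(M,0)=\sup_V\tau(V)$.

\begin{lemma}\label{lem:qdominate}
For every $V$ and every integer $N\ge2$, there is an ideal $\fa$ dominating $r$ such that $T(\fa|_S)\ge\min\{\tau(V),N\}$ for generic $S$.
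\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:dominate} to a $\nu_i$ which attains the maximum in~\eqref{eq:tau}. The resulting ideal has $\nu_i(\fa)/\nu_i(\fm)=\min\{\tau(V),N\}$. By Lemma~\ref{lem:sections}, for generic $S$ this number equals $v_\gamma(\fa)$ for some branch $\gamma$ of $V\cap S$.
\end{proof}

\begin{theorem}\label{thm:qtype}
Let $M$ be a smooth real hypersurface through $0\in\CC^n$, and let $1\le q\le n-1$.
\begin{enumerate}
\item $D_q(M,0)\le\Delta_q(M,0)^{n-q}$.
\item If $D_q(M,0)$ is finite, then it is rational and equals $\tau(V)$ for some $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume that $\Delta_q=\Delta_q(M,0)$ is finite. By Corollary~\ref{cor:qattained}, $\Delta_q=\Delta(r|_{S_0})$ for some $S_0$. In view of Lemma~\ref{lem:qdominate}, it suffices to show that each dominating ideal $\fa$ has $T(\fa|_S)\le\Delta_q^{k-1}$ for all $S$ in some nonempty open set.

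Since $\fa$ dominates $r$, we have $T(\fa|_{S_0})\le\Delta_q$, and $\fa$ contains a germ $h$ with $dh(0)\ne0$. After adding to $h$ an element of a high power of $\fm$, we may assume that $m=\ord(h|_{S_0})$ is finite. Write $\mu_S$ for colength computed on $S$. By Proposition~\ref{prop:Loj}(2), there is a tuple $b=(b_1,\ldots,b_{k-1})$ of elements of $\fa$ with $\mu_{S_0}(h,b)\le m\Delta_q^{k-1}$. We claim that
\[
\mu_{S_1}(h,b)\le\Delta_q^{k-1}\quad\mbox{for some }S_1.
\]
Granting this, the same inequality holds for all $S$ near $S_1$ by semicontinuity, and~\eqref{eq:colength} finishes the proof.

If $m=1$, take $S_1=S_0$. If $m>1$, let $W$ be spanned by $S_0$ and a vector on which $dh(0)$ is nonzero. Use linear coordinates $(x,y)$ on $W$ with $S_0=\{y=0\}$. Then $y,h,b$ is a system of parameters of $\OO_W$, so $A=\OO_W/(h,b)$ is Cohen--Macaulay of dimension one. We have $h(x,y)=h(x,0)+yu(x,y)$ with $u$ a unit, and hence $y\in\fm^mA$. It follows that
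\[
m\,e(\fm;A)=e(\fm^m;A)\le e(y;A)=\mu_{S_0}(h,b)\le m\Delta_q^{k-1}.
\]
A generic hyperplane $S_1$ of $W$ has $\mu_{S_1}(h,b)=e(\fm;A)$, which proves the claim.

(2) Put $D_q=D_q(M,0)$ and fix $N>D_q$. Given $V$, take $\fa=(g_1,\ldots,g_s)$ as in Lemma~\ref{lem:qdominate}. For an $(n-q)\times s$ matrix $\Lambda$ with entries in $\mathbb{Q}(i)$, let $V_\Lambda=\{\Lambda g=0\}$. There are countably many such matrices. So we can choose $S$ with $T(\fa|_S)\ge\tau(V)$ and with $\tau(V_\Lambda,S)=\tau(V_\Lambda)$ whenever $V_\Lambda$ has pure dimension $q$.

These matrices are also dense. By Proposition~\ref{prop:Loj}(1), for one of them $V_\Lambda\cap S$ has dimension one and has a branch which computes $T(\fa|_S)$. This $V_\Lambda$ is defined by $n-q$ equations and meets $S$ in dimension one, so it has pure dimension $q$. Since $\fa$ dominates $r$,
\[
\tau(V)\le T(\fa|_S)\le\tau(V_\Lambda,S)=\tau(V_\Lambda)\le D_q.
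\]
As $V$ varies, $T(\fa|_S)$ takes only finitely many values, all rational, by Proposition~\ref{prop:Loj}. The largest of them must be $D_q$, and the corresponding $V_\Lambda$ attains it.
\end{proof}

The constant $1$ in Theorem~\ref{thm:qtype}(1) is optimal. For $q=n-1$ this is seen from $r=\re z_n+|z_1|^2$, where both types equal $2$. For $2\le q\le n-2$ we follow the pattern of Fassina's example~\cite{F18}.

\begin{example}
Let $q\ge2$, $d=n-q\ge2$ and $D\ge2d$. Use coordinates $(z,y,w)\in\CC^d\times\CC^{q-1}\times\CC$, and put $r=\re w+G(z,y_1)$ with $G$ as in~\eqref{eq:G}. The computation in Example~\ref{ex:sharp}, made on $\{y=0\}$, gives $\Delta_q\le D$. Let $V$ be the germ at $0$ of the closure of the $q$-dimensional manifold
\[
\{w=0,\ y_1\ne0,\ y_1z_{j+1}=z_j^{D-j}\mbox{ for }j<d\}.
\]
A generic $S$ is the graph $y=L(z,w)$ of a linear map with $\lambda=\partial L_1/\partial z_1\ne0$. Put $z_1=t$ and $y_1=t\eta$. The equations of $V$ then make $z_j$ equal to $t^{m_j}$ times a power of $1/\eta$, where $m_1=1$ and $m_{j+1}=(D-j)m_j-1\ge2$. The equation $y_1=L_1(z,0)$ becomes $\eta=\lambda+O(t)$, which can be solved for $\eta$ by the implicit function theorem. We obtain a smooth curve through $0$ in $V\cap S$ along which $r$ has order $Dm_d$. Thus $D_q\ge Dm_d$, and $Dm_d/D^{n-q}\to1$ as $D\to\infty$.
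\end{example}

No inequality in the opposite direction holds for all hypersurfaces.

\begin{example}\label{ex:infinite}
Suppose $2\le q\le n/2$. On $\CC^{n-1}\times\CC$ let
\[
r=\re w+\Big(\sum_j|z_j|^2\Big)^2-\Big|\sum_jz_j^2\Big|^2.
\]
By the Cauchy--Schwarz inequality, the quartic part vanishes exactly on the complex multiples of real vectors. For any $S$, the condition $(x,0)\in S$ imposes at most $2(q-1)<n-1$ real linear equations on $x\in\RR^{n-1}$. So it has a nonzero solution, and the complex line through $(x,0)$ lies in $M\cap S$. Hence $\Delta_q(M,0)=\infty$.

On the other hand, separating harmonic and mixed terms shows that a curve with $v_\gamma(r)>4$ must have its tangent direction in $R=\{[x:0]\mid x\in\RR^{n-1}\setminus\{0\}\}\subset\PP^{n-1}$. The projectivized tangent cone $Z$ of any $V$ has complex dimension $q-1\ge1$. Since $R$ is totally real, $Z\cap R$ has real dimension less than $2q-2$, and so $\PP(S)$ misses it for generic $S$. Therefore $\tau(V)\le4$, with equality when $V$ is a linear subspace of $\{w=0\}$. Hence $D_q(M,0)=4$.
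\end{example}

\section{Additional remarks}\label{sec:remarks}

\begin{remark}
Part (ii) of the Main Theorem of~\cite{BN17} states, for arbitrary smooth boundaries, that $D_q$ equals the generic value of $\Delta(r|_S)$. Example~\ref{ex:infinite} shows that this needs a further hypothesis. The hypersurface in that example is not pseudoconvex: at $z=(1,i,0,\ldots,0)$ the complex Hessian of the quartic is negative on $\bar z$ and positive on the third coordinate vector. So the example says nothing about the pseudoconvex case.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:nearby} uses the points $p_j$ only through the convergence $r^{(j)}\to r_N$. The same bound therefore holds for every hypersurface germ whose Taylor polynomial of order $N-1$ is close enough to $r_N$. In particular, suppose that $\Delta_q=\Delta_q(M,0)$ is finite and is attained by a subspace $S_0$ on which $dr(0)$ is nonzero. Applying the bound to translates of $S_0$, and to subspaces near $S_0$, shows that $\lfloor\Delta_q\rfloor(\Delta_q-1)^{n-q-1}$ bounds both $\Delta_q(M,p)$ for $p$ near $0$ and $D_q(M,0)$.
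\end{remark}

\begin{remark}
Theorem~\ref{thm:formula} extends to real submanifolds of any codimension, where the contact of $\gamma$ is the least value of $v_\gamma$ on a finite set of defining functions. One applies Proposition~\ref{prop:dominate} to each defining function and adds the resulting ideals. The sum dominates all of the functions, and the rest of the proof is unchanged.
\end{remark}

\end{document}
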